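\documentclass[preprint]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{frontmatter}
\title{A Dark Little Higgs from Gauge Interactions Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dark little Higgs model whose dark sector has only gauge interactions. Its inert doublet is stable without $T$-parity. In the original dark little Higgs model, the doublet mass depends on the cutoff and the splitting of the neutral states comes from an added operator. Here the mass, the splitting and the Higgs portal are all finite one-loop effects. We show that the inert vacuum is the global minimum of the dark potential and that the lightest dark state is neutral. At the thermal mass of 0.58~TeV the splitting exceeds 12~MeV for all values of the new gauge couplings, which forbids $Z$-mediated nuclear scattering. The relic abundance requires a new vector boson below 11~TeV, and the tree-level $T$ parameter vanishes. A sample point gives an elastic cross section near $10^{-47}~\mathrm{cm}^2$, just under the LZ limit.
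\end{abstract}
\end{frontmatter}

\textbf{Introduction}. -- In little Higgs theories~\cite{ACG,Littlest} the Higgs boson is a pseudo-Goldstone boson whose shift symmetry is broken only when two or more couplings act together. Its mass is then free of quadratic divergences at one loop, at the cost of TeV-scale partners for the top quark and the gauge bosons.

A realistic model needs a custodial symmetry, gauge partners heavier than the top partners, and a dark matter candidate. The bestest little Higgs (BLH) model~\cite{BLH} meets the first two requirements but not the third.

The usual source of dark matter is $T$-parity~\cite{ChengLow}, which can be broken by anomalies~\cite{HillHill} and requires an enlarged fermion sector~\cite{Illana}. Goldstone candidates have also been obtained in little and composite Higgs models, as singlets~\cite{Balkin}, as inert doublets~\cite{Brown,Chung}, and in larger dark sectors~\cite{ChenPorod}. Dark Goldstone multiplets with masses from electroweak loops were studied in~\cite{Carmona}. Our starting point is the dark little Higgs (DLH) proposal of Martin and de la Puente~\cite{DLH}. They add a second sigma field $\Delta$, which shares the gauge group of the Higgs field $\Sigma$ but does not couple to fermions. It raises the gauge partner masses and contains an inert doublet $\xi$.

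That prescription is not sufficient by itself. The two neutral states of a doublet must be split to avoid $Z$-mediated scattering~\cite{TSW}. Xenon and solar neutrino data require several hundred keV~\cite{WangXiao}, and for scalars the heavier state decays before nucleosynthesis only if the splitting exceeds 4.9~MeV~\cite{Bottaro}. Now suppose that hypercharge commutes with the whole gauge group, as it does for $[SU(2)\times U(1)]^2$. A hypercharge rotation of $\Delta$ alone is then an unbroken symmetry of the gauge interactions. It rotates $\xi$ and leaves the Higgs fixed, so the splitting vanishes to all orders in perturbation theory.

Ref.~\cite{DLH} therefore adds an operator coupling $\Sigma$ to $\Delta$, and a second operator to give mass to a singlet. Both have free coefficients, and in the form used there both respect only the unbroken electroweak group. Moreover, once $\Sigma$ and $\Delta$ are coupled directly, a parity must be imposed to exclude $\Tr\,\Sigma\Delta^\dagger$, which would make $\xi$ decay.

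In this letter, we remove both operators and make the dark sector calculable. The argument above shows that this requires a gauge boson carrying hypercharge. Our construction has three ingredients:
\begin{itemize}
\item a custodial $SO(4)=SU(2)_L\times SU(2)_R$ is gauged at both ends of $\Sigma$;
\item $\Delta$ is the product of two $SO(5)$ links, joined at a gauged $SO(5)$;
\item the dark links have kinetic terms and no other couplings.
\end{itemize}
Splitting a bidoublet through $W_L$--$W_R$ loops is an idea due to~\cite{Boucenna} (see also~\cite{Heeck}). There the dark matter is a fermion with a free mass, and the splitting falls as $M_{W_R}^{-2}$. The use of an extra site to make a potential finite follows~\cite{ACG,Panico}. What is new here is a little Higgs model in which gauge loops fix the dark matter mass and all three of its Higgs couplings, with a lower bound on the splitting, Eq.~(\ref{eq:bound}), that contains no new parameter. We know of no earlier model with these properties.\\

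\textbf{The Model}. -- The Higgs sector is that of the BLH model. The field $\Sigma\in SO(6)$ transforms as $\Sigma\to G_A\Sigma G_B^T$ and has decay constant $f$. It contains two Higgs doublets, a singlet, and triplets $\phi$ and $\eta$ of $SU(2)_L$ and $SU(2)_R$. We take the electroweak gauge group to be
\begin{equation}
SO(4)_A\times SO(5)_\rho\times SO(4)_B\times U(1)_X ,
\end{equation}
with gauge fields $A$, $\rho$, $B$, $X$ and couplings $g_{AL},g_{AR},g_\rho,g_{BL},g_{BR},g_X$. Each $SO(4)$ acts on the first four indices. The dark links $\Delta_{1,2}\in SO(5)$ transform as
\begin{equation}
\Delta_1\to G_A\Delta_1G_\rho^T,\qquad \Delta_2\to G_\rho\Delta_2G_B^T ,
\end{equation}
and we write $\Delta=\Delta_1\Delta_2$. They replace the gauge-breaking field of~\cite{BLH}. A last link, $\Phi\in SU(2)$, joins $SU(2)_{AR}$ to $U(1)_X$, which acts on it from the right through $\sigma^3/2$. The kinetic terms are
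\begin{equation}
\mathcal L_K=\frac{f^2}{8}\Tr|D_\mu\Sigma|^2+\frac{F^2}{4}\sum_{i=1,2}\Tr|D_\mu\Delta_i|^2+\frac{u^2}{4}\Tr|D_\mu\Phi|^2 .
\label{eq:LK}
\end{equation}
The $SO(N)$ generators obey $\Tr\,T^IT^J=\delta^{IJ}$, and the couplings are absorbed into the gauge fields. The unbroken group is $SU(2)_L\times U(1)_Y$, with
\begin{equation}
\frac1{g^2}=\frac1{g_{AL}^2}+\frac1{g_\rho^2}+\frac1{g_{BL}^2},\quad
\frac1{g_R^2}\equiv\frac1{g_{AR}^2}+\frac1{g_\rho^2}+\frac1{g_{BR}^2},\quad
\frac1{g'^2}=\frac1{g_R^2}+\frac1{g_X^2}.
\label{eq:match}
\end{equation}
We assume $f\le F$, $g_{AR}\le g_{AL}$ and $g_{BR}\le g_{BL}$. Of the 38 Goldstone bosons, 19 are eaten at this stage. The remainder are the 15 scalars of the BLH model and one doublet $\xi$.

The BLH quartic and soft terms that involve only $\Sigma_{55}$, $\Sigma_{56}$, $\Sigma_{65}$ and $\Sigma_{66}$ are gauge invariant, and we keep them. We drop the soft mass $m_4$ for $\phi$ and $\eta$, which will not be needed. The BLH Yukawa couplings already respect $SO(4)_B$, because each fermion on that side is either a complete sextet or an $SO(4)$ singlet. They become fully gauge invariant when $\Sigma$ is replaced by $\Phi^T\Sigma$, with $\Phi$ written as an $SO(6)$ matrix. The light fermions then couple only to $A_L$ and $X$, with $X$ charge equal to their hypercharge. The only gauge anomalies come from the two quark sextets, and a Wess--Zumino term built from $\Phi^T\Sigma$ cancels them. We work in the limit where one Higgs doublet, $H$, is light.

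Let $\Omega=\mathrm{diag}(-1,-1,-1,-1,1)$, and consider the transformation
\begin{equation}
\Delta_i\to\Omega\Delta_i\Omega,\qquad \rho_\mu\to\Omega\rho_\mu\Omega,
\end{equation}
with all other fields fixed. Since $\Omega$ lies in the centre of $SO(4)$, this acts on $(\Delta_i,\rho,A,B)$ exactly as a constant gauge transformation does. Every gauge-invariant functional of those fields is therefore invariant, including higher-derivative and topological terms. The odd states are $\xi$ and the four $SO(5)/SO(4)$ vectors, of mass $m_\rho=g_\rho F$. The parity is thus exact as long as the two sectors communicate only through gauge fields. This is our assumption about the ultraviolet theory, and it also underlies the separate global symmetry of $\Delta$.

In Landau gauge, only transverse vectors contribute to the $\Delta$ dependence of the one-loop potential. At Euclidean momentum $p$, the terms involving $\rho$ or the dark links in their quadratic form are
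\begin{equation}
\frac{p^2}{g_\rho^2}|\rho|^2+\frac{F^2}{2}|\rho-\Delta_1^TA\Delta_1|^2+\frac{F^2}{2}|\rho-\Delta_2B\Delta_2^T|^2 .
\end{equation}
The Gaussian integrals over $\rho$ and $X$ have field-independent determinants. Performing them, and writing $\int_p=\int d^4p/(2\pi)^4$, gives
\begin{equation}
V=\frac32\int_p\ln\det\begin{pmatrix}P_A&-\mathcal K\\-\mathcal K^T&P_B\end{pmatrix},\qquad
\mathcal K=\frac{f^2K(\Sigma)+\omega F^2K(\Delta)}{4}.
\label{eq:V}
\end{equation}
Here $\omega=m_\rho^2/(p^2+m_\rho^2)$, and $K_{IJ}(U)=\Tr[T^IUT^JU^T]$, with $I,J$ running over the six generators of $SO(4)$. The matrices $P_A$ and $P_B$ are diagonal. We label the three $SU(2)_L$ directions by $L$, the two charged $SU(2)_R$ directions by $+$, and the neutral one by $3$. With $q=[f^2+(2-\omega)F^2]/4$,
\begin{align}
P_{AL}&=\frac{p^2}{g_{AL}^2}+q,& P_{A+}&=\frac{p^2}{g_{AR}^2}+q+\frac{u^2}{4},\nonumber\\
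P_{BL}&=\frac{p^2}{g_{BL}^2}+q,& P_{A3}&=\frac{p^2}{g_{AR}^2}+q+\frac{u^2p^2}{4p^2+g_X^2u^2},
\end{align}
and $P_{B+}=P_{B3}=p^2/g_{BR}^2+q$. We also define
\begin{equation}
k=\tfrac14(f^2+\omega F^2)\le q,\qquad D_I=P_{AI}P_{BI}-k^2>0 .
\end{equation}
At large $p$, the $\Delta$-dependent part of the integrand in Eq.~(\ref{eq:V}) is $O(\omega/p^4)=O(p^{-6})$. The whole one-loop dark potential is therefore ultraviolet finite.

The vacuum can be found without expanding in $\Delta$. Set $\Sigma=1$. Up to a constant, $V=\frac32\int_p\sum_i\ln(1-s_i^2)$, where $s_1\ge\dots\ge s_6$ are the singular values of $P_A^{-1/2}\mathcal KP_B^{-1/2}$. Each $K$ is a block of an orthogonal matrix, so $\|\mathcal K\|\le k$. Horn's inequality~\cite{MOA} bounds the product of the $n$ largest singular values of a matrix product by the corresponding products for its factors. By our ordering of the couplings, the $L$ entries are the largest in both $P_A^{-1/2}$ and $P_B^{-1/2}$, and the other three entries of $P_B$ are equal. Hence
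\begin{equation}
\prod_{i\le n}s_i\le\prod_{i\le n}\bar s_i,\qquad n=1,\dots,6,
\end{equation}
where $\bar s_i<1$ are the singular values at $\Delta=1$.

The function $-\ln(1-e^{2y})$ is strictly increasing and strictly convex for $y<0$. Weak majorization~\cite{MOA} then gives $\sum_i\ln(1-s_i^2)\ge\sum_i\ln(1-\bar s_i^2)$ at every $p$, with equality only if $s_i=\bar s_i$ for all $i$. In that case $|\det\mathcal K|=k^6$, so $\mathcal K/k$ is orthogonal. As it is a proper convex combination of the identity and the contraction $K(\Delta)$, this forces $K(\Delta)=1$. The global minima are therefore $\Delta=1$ and $\Delta=\Omega$, and both preserve the parity.

The two minima are related by the symmetry $\Delta_1\to\Omega\Delta_1$. To avoid domain walls we assume reheating to a temperature well below $f$, which leaves room for freeze-out near 25~GeV.

The triplets $\phi$ and $\eta$ describe a relative $SO(4)$ rotation of $\Sigma$ and $\Delta$. A rotation by a small angle $\vec\theta$ in either $SU(2)$ has kinetic term $f^2F^2(\partial\vec\theta)^2/8\mathcal F^2$, where $\mathcal F^2=f^2+F^2$. In the corresponding block, $\mathcal K\mathcal K^T=k^2-\omega f^2F^2(\theta^2-\vec\theta\,\vec\theta^{\,T})/16$, and the determinant is $\det(P_AP_B-\mathcal K\mathcal K^T)$. It follows that
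\begin{equation}
(m_\phi^2,\,m_{\eta^0}^2,\,m_{\eta^\pm}^2)=\frac{3\mathcal F^2}{4}\int_p\omega\left(\frac2{D_L},\ \frac2{D_+},\ \frac1{D_+}+\frac1{D_3}\right).
\label{eq:triplets}
\end{equation}
All three are positive, so no explicit mass term is required.

A Higgs vev $v\ll f$ does not disturb this vacuum. By continuity the minimum stays near $\Delta=1$. There $V$ is even in $\xi$ and has positive curvature, Eq.~(\ref{eq:M}), so $\langle\xi\rangle=0$. There is no tadpole for $\vec\theta$ either. The first-order change in $\mathcal K$ is antisymmetric in the isospin index, while the propagators in the Higgs background are diagonal in it.

The tree-level precision corrections are described by the parameters $\hat S,\hat T,W,Y$ of~\cite{BPRS}. They are found by eliminating all vectors at fixed $A_L$ and $X$. The Higgs vev adds $\frac{v^2}{4}(A_L-A_R)\cdot(B_L-B_R)$ to the quadratic form, as Eq.~(\ref{eq:K}) below shows. At $p=0$ and $X=0$ the form is invariant under the diagonal $SU(2)$, so
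\begin{equation}
\hat T=0 .
\end{equation}
In~\cite{DLH}, by contrast, a triplet vev contributes to $\hat T$ however large $F$ is.

Let $C^L$ and $C^R$ be the inverse mass matrices of the eliminated fields at $v=0$. From Eq.~(\ref{eq:LK}), $C^L_{BB}=2C^L_{B\rho}=4/\mathcal F^2$ and $C^L_{\rho\rho}=1/\mathcal F^2+1/F^2$. Also $C^R_{ij}=C^L_{ij}+4/u^2$ for $i,j\in\{A,\rho,B\}$, with $C^L_{Aj}=0$. The Higgs term shifts the neutral $L$ and $R$ fields by $\frac{v^2}{8}(A_L^3-X)$ times $-C^L_{iB}$ and $C^R_{iA}+C^R_{iB}$, respectively. Inserting these shifts in the gauge kinetic terms gives $\hat S$. The $p^4$ terms, $\sum_{ij}C_{ij}/g_i^2g_j^2$, give $W$ and $Y$:
\begin{align}
\hat S&=\frac{2m_W^2}{\mathcal F^2}\left(\frac1{g_{BL}^2}+\frac1{g_{BR}^2}+\frac1{g_\rho^2}\right)+\frac{4m_W^2}{g_R^2u^2},\nonumber\\
W&=g^2m_W^2\left[\frac1{\mathcal F^2}\left(\frac2{g_{BL}^2}+\frac1{g_\rho^2}\right)^2+\frac1{g_\rho^4F^2}\right],\label{eq:ewpt}\\
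Y&=g'^2m_W^2\left[\frac1{\mathcal F^2}\left(\frac2{g_{BR}^2}+\frac1{g_\rho^2}\right)^2+\frac1{g_\rho^4F^2}+\frac4{g_R^4u^2}\right].\nonumber
\end{align}
All of these decouple with $F$ and $u$ at fixed top partner mass.\\

\textbf{Dark Matter}. -- We now expand in the doublets, working at one loop and at leading order in $v^2/f^2$ and $M_\xi^2/M_V^2$, where $M_V$ is a heavy vector mass. A constant $\xi$ makes $\Delta$ a rotation by an angle $\theta_\xi$ in the plane of the fifth axis and a unit four-vector $n$. For $n$ along the fourth axis, $K$ equals 1 on the generators $T_L^j+T_R^j$ and $\cos\theta_\xi$ on $T_L^j-T_R^j$. An $SU(2)_L$ rotation to general $n$ gives
\begin{equation}
K(\Delta)=1-\sin^2\frac{\theta_\xi}{2}\begin{pmatrix}1&-R(n)\\-R(n)^T&1\end{pmatrix}.
\label{eq:K}
\end{equation}
Here $R(n)$ is the $SO(3)$ matrix of the unit quaternion $n$, with diagonal entries $R_{jj}=2(n_j^2+n_4^2)-1$. The same formula holds for $\Sigma$, with angle $\theta_h$ and $R=1$. We define the doublets by
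\begin{equation}
\alpha\equiv H^\dagger H=f^2\sin^2\frac{\theta_h}{2},\qquad \beta\equiv\xi^\dagger\xi=F^2\sin^2\frac{\theta_\xi}{2}.
\end{equation}
They are canonically normalized at the origin, and $\langle\alpha\rangle=v^2/2$. The scalar $\xi_0$ lies along $n_4$, the pseudoscalar $\Xi_0$ along $n_3$, and $\xi^\pm$ along $n_{1,2}$.

The doublets perturb the matrix in Eq.~(\ref{eq:V}) by $\tau\otimes E$, where $\tau$ exchanges the sites $A$ and $B$. The perturbation and the unperturbed propagators are
\begin{equation}
E=\frac14\begin{pmatrix}\alpha+\omega\beta&-\alpha-\omega\beta R\\-\alpha-\omega\beta R^T&\alpha+\omega\beta\end{pmatrix},\qquad
G^I=\frac1{D_I}\begin{pmatrix}P_{BI}&k\\k&P_{AI}\end{pmatrix}.
\end{equation}
To second order in $E$,
\begin{align}
V&=\int_p\Big[3\sum_I\frac{k}{D_I}E_{II}-\frac34\sum_{I,J}t_{IJ}E_{IJ}^2\Big],\label{eq:V2}\\
t_{IJ}&=\Tr[G^I\tau G^J\tau]=\frac{P_{BI}P_{AJ}+P_{AI}P_{BJ}+2k^2}{D_ID_J}>0 .
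\end{align}
The term linear in $\beta$ is the doublet mass,
\begin{equation}
M_\xi^2=\frac34\int_p\omega k\left(\frac3{D_L}+\frac2{D_+}+\frac1{D_3}\right)>0 .
\label{eq:M}
\end{equation}
The $\alpha\beta$ term is $-\frac3{32}\alpha\beta\int_p\omega\,[t_0+2t_{L+}(R_{11}+R_{22})+2t_{L3}R_{33}]$, where $t_0=3t_{LL}+2t_{++}+t_{33}$. We match it to the inert doublet couplings $\lambda_3|H|^2|\xi|^2+\lambda_4|H^\dagger\xi|^2+\lambda_5\mathrm{Re}[(H^\dagger\xi)^2]$. The three masses are $m_i^2=M_\xi^2+\lambda_iv^2/2$, with
\begin{align}
\lambda_\xi&=\lambda_3+\lambda_4+\lambda_5=-\frac3{32}\int_p\omega\,(t_0+4t_{L+}+2t_{L3}),\nonumber\\
\lambda_\Xi&=\lambda_3+\lambda_4-\lambda_5=-\frac3{32}\int_p\omega\,(t_0-4t_{L+}+2t_{L3}),\label{eq:lambdas}\\
\lambda_\pm&=\lambda_3=-\frac3{32}\int_p\omega\,(t_0-2t_{L3}).\nonumber
\end{align}

These integrals contain an infrared logarithm from the light gauge bosons. We cut it off at $p=\mu\sim M_\xi$, which defines running couplings. As a check, for $p\to0$ we have $p^4(t_{LL},t_{L3},t_{33})\to4(g^4,g^2g'^2,g'^4)$. This reproduces the known gauge term in the inert doublet beta function, $16\pi^2\,d\lambda_\xi/d\ln\mu=\frac34(3g^4+2g^2g'^2+g'^4)$.

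Because every $t_{IJ}$ is positive, $\lambda_\xi$ is the most negative of the three couplings. The lightest dark state is therefore always the neutral $\xi_0$. Long-distance electroweak loops raise $\xi^\pm$ by a further 0.35~GeV~\cite{Cirelli}. The neutral splitting has no infrared logarithm, and is given by
\begin{equation}
m_{\Xi_0}^2-m_{\xi_0}^2=-\lambda_5v^2=\frac{3v^2}{8}\int_p\omega\,t_{L+}.
\label{eq:split}
\end{equation}

This splitting cannot be made small. Since $(P_{BL}-k)^2\ge0$,
\begin{equation}
\frac{D_L}{P_{BL}}\le P_{AL}+P_{BL}-2k=p^2\left(\frac1{g_{AL}^2}+\frac1{g_{BL}^2}+\frac{\omega}{g_\rho^2}\right)\le\frac{p^2}{g^2}.
\end{equation}
Also $D_+\le P_{A+}P_{B+}$. Keeping only the first term of $t_{L+}$ then gives $t_{L+}\ge g^2/(p^2P_{B+})$. Set $x=p^2/F^2$, so that $\int_p=(F^4/16\pi^2)\int x\,dx$. Equation~(\ref{eq:match}) implies $g_\rho>g$ and $g_{BR}>g'$, and $f\le F$ implies $q\le3F^2/4$. Thus $\omega\ge(1+x/g^2)^{-1}$ and $P_{B+}\le F^2(x/g'^2+3/4)$, and
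\begin{align}
-\lambda_5&\ge\frac{3g^2}{128\pi^2}\int_0^\infty\frac{dx}{(1+x/g^2)(3/4+x/g'^2)}\nonumber\\
&=\frac{3g^4g'^2}{32\pi^2(4g^2-3g'^2)}\ln\frac{4g^2}{3g'^2}=2.3\times10^{-4}.
\label{eq:bound}
\end{align}
Here and below we use $g^2=2/5$ and $g'^2=2/15$, the values at a few TeV. With $v=246$~GeV, this means
\begin{equation}
m_{\Xi_0}-m_{\xi_0}\ge12~\mathrm{MeV}\times\frac{0.58~\mathrm{TeV}}{M_\xi},
\end{equation}
independently of $f$, $F$, $u$ and the new gauge couplings. The nucleosynthesis bound is met automatically. A 0.58~TeV particle moving at 1600~km/s, about the largest speed reached in the solar core, has only 8~MeV of kinetic energy. Upscattering through the $Z$ is therefore closed on every nucleus, in the Sun as well as in the laboratory. In particular, the model cannot account for the high-recoil event reported by LZ~\cite{LZhigh} through this process.

For the relic abundance we use two published results. A scalar doublet that annihilates through electroweak gauge interactions has the observed abundance at
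\begin{equation}
M_\xi=0.58\pm0.01~\mathrm{TeV},
\label{eq:thermal}
\end{equation}
including Sommerfeld and bound-state effects~\cite{Bottaro}. Summing the channels given in~\cite{Hambye}, the quartic couplings increase the $s$-wave cross section by the fraction
\begin{equation}
\frac{8(\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2)+12\lambda_5^2}{3g^4+6g^2g'^2+g'^4}<30\,\lambda_\xi^2 .
\end{equation}
To obtain the inequality, note from Eq.~(\ref{eq:lambdas}) that $(\lambda_\xi,\lambda_\Xi,\lambda_\pm)/\lambda_\xi$ is a convex combination of $(1,1,1)$, $(1,-1,0)$ and $(1,1,-1)$. The numerator is convex, and equals $8\lambda_\xi^2$, $12\lambda_\xi^2$ and $24\lambda_\xi^2$ at these points. For the couplings allowed by direct detection, $|\lambda_\xi|\lesssim0.025$, the effect is below 2\%. Heavy vector exchange and derivative couplings are suppressed by $M_\xi^2/M_V^2$. Equation~(\ref{eq:thermal}) therefore applies, and through Eq.~(\ref{eq:M}) it fixes the scale $F$.

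It also bounds the vector spectrum. Let $M_1\le M_2$ be the masses of the two heavy $SU(2)_L$ triplets. The ratio $D_L/\omega$ is a cubic polynomial in $p^2$ with roots $0$, $-M_1^2$ and $-M_2^2$, and $D_L\to\mathcal F^2p^2/4g^2$ at small $p$. Since $k\ge\omega\mathcal F^2/4$,
\begin{equation}
\frac{k}{D_L}\ge\frac{g^2}{p^2}\,\frac{M_1^2}{p^2+M_1^2}\,\frac{M_2^2}{p^2+M_2^2}.
\end{equation}
Insert this in Eq.~(\ref{eq:M}), drop the other two terms, and lower $M_1$, $M_2$ and $m_\rho$ to $m_*=\min(M_1,m_\rho)$. The result is $M_\xi^2\ge9g^2m_*^2/128\pi^2$, or
\begin{equation}
m_*\le\frac{8\sqrt2\,\pi}{3g}M_\xi\simeq11~\mathrm{TeV}.
\end{equation}

As an example, take $f=F/4$, $u=4F$ and
\begin{equation}
g_{BL}^2=g_{BR}^2=g_\rho^2=2,\quad g_{AL}^2=\tfrac23,\quad g_{AR}^2=\tfrac14,\quad g_X^2=\tfrac25 .
\end{equation}
In units $F=1$, the integrands per unit $\ln x$ are
\begin{gather}
i_M=x^2\omega k\left(\frac3{D_L}+\frac2{D_+}+\frac1{D_3}\right),\qquad i_5=x^2\omega\,t_{L+},\nonumber\\
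i_\xi=x^2\omega\,(t_0+4t_{L+}+2t_{L3}).
\end{gather}
Their integrals can be evaluated by hand from Table~\ref{tab:int}. The trapezoidal rule, with geometric tails, gives $I_M=1.06$ and $I_5=2.34$. For $\mu=F/8$ it gives $I_\xi=33.4$.

\begin{table}[htb]
\centering
\begin{tabular}{c|ccc|ccc}
$x$&$D_L$&$D_+$&$D_3$&$i_M$&$i_5$&$i_\xi$\\\hline
1/64&0.01060&1.123&0.03201&0.020&0.029&2.59\\
1/16&0.04513&1.311&0.1385&0.074&0.104&3.07\\
1/4&0.2231&2.158&0.7108&0.209&0.301&4.56\\
1&1.536&7.055&4.965&0.296&0.537&6.68\\
4&15.64&49.69&46.91&0.134&0.449&5.41\\
16&207.8&581.3&578.2&0.024&0.186&2.23\\
64&3137&8469&8465&0.004&0.054&0.65
\end{tabular}
\caption{Determinants and integrands at the sample point, in units $F=1$.}
\label{tab:int}
\end{table}

From $M_\xi^2=3F^2I_M/64\pi^2$, the relic abundance sets $F=8.2$~TeV and $f=2.0$~TeV. The splitting and the portal coupling are then
\begin{equation}
m_{\Xi_0}-m_{\xi_0}=\frac{3v^2I_5}{256\pi^2M_\xi}=0.29~\mathrm{GeV},\qquad
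\lambda_\xi=-\frac{3I_\xi}{512\pi^2}=-0.020 .
\end{equation}
Momenta above the cutoff of the Higgs sector, $4\pi f\simeq26$~TeV, supply about 3\% of $I_M$ and 10--15\% of $I_5$ and $I_\xi$. These fractions indicate the remaining sensitivity to the ultraviolet completion.

With the nucleon matrix element $f_N=0.30$, Higgs exchange gives
\begin{equation}
\sigma_{SI}=\frac{\lambda_\xi^2f_N^2m_N^4}{4\pi m_h^4M_\xi^2}\simeq1.0\times10^{-47}~\mathrm{cm}^2 .
\end{equation}
The LZ limit at this mass is approximately $1.7\times10^{-47}~\mathrm{cm}^2$~\cite{LZ}. Changing $\mu$ by a factor of two changes the amplitude by 10\%. The long-distance electroweak amplitudes nearly cancel for a doublet and would alone give about $10^{-49}~\mathrm{cm}^2$~\cite{Bottaro}, which is another 10\% in amplitude. The sample point is thus allowed, by a margin comparable to the theoretical uncertainty, and a modest gain in sensitivity will test it.

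The zeros of the $D_I$ give the even vector masses, all of which lie below 14~TeV. The lightest is a $W_R$ at 4.8~TeV, which does not couple to light fermions at $v=0$. The lightest states that do are a $Z'$ at 5.5~TeV and a $W'$ at 6.6~TeV. They lie above the limits of 5.15 and 6.0~TeV for sequential gauge bosons~\cite{CMS,ATLAS}. Equation~(\ref{eq:triplets}) gives $m_\phi\simeq1.1$~TeV and $m_\eta\simeq0.5$--$0.6$~TeV.

From Eq.~(\ref{eq:ewpt}), $\hat S\simeq4\times10^{-4}$ and $W\simeq Y\simeq1\times10^{-4}$, within the per-mille bounds of~\cite{BPRS}. Current electroweak fits and Drell--Yan data are becoming sensitive to effects of this size. We have not performed a global fit, which would also depend on loops of the BLH top partners.

The main cost of the construction is in the Higgs mass parameter. By Eq.~(\ref{eq:V2}), its gauge contribution is Eq.~(\ref{eq:M}) without the explicit factor $\omega$. It is therefore at least $M_\xi^2\simeq21\,m_h^2$, and is about $34\,m_h^2$ at the sample point with cutoff $4\pi f$. The model has a tuning at the percent level, and we claim no improvement in naturalness.\\

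\textbf{Summary}. -- Gauging the custodial symmetry of the bestest little Higgs model, and replacing its gauge-breaking field by two $SO(5)$ links, gives a dark little Higgs model with one new scalar doublet and no dark-sector couplings other than gauge couplings. The two operators added in~\cite{DLH} are no longer needed, the dark parity follows from gauge invariance, and the one-loop dark potential is finite. Its global minimum is inert and its lightest odd state is neutral. At the thermal mass, the neutral splitting is at least 12~MeV for any choice of the new gauge couplings, and a new vector boson must lie below 11~TeV. The sample point gives an elastic signal within a factor of two of the present limit.

\end{document}
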